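\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
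\newcommand{\hX}{\widehat{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cl}{\mathrm{C}\ell}
\newcommand{\DK}{\mathit{DK}}
\newcommand{\Snt}{\calS^{\mathrm{nt}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title[Classification of insulators: a short proof]
{Topological Classification of Spectrally-Gapped Insulators:
A Short Proof for All Ten Symmetry Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung and Shapiro proved that the Kitaev periodic table counts the
path-connected components of the space of gapped, spherically-local,
bulk-non-trivial Hamiltonians on $\ell^2(\ZZ^d)\otimes\CC^N$. We give a short
proof of their theorem. One argument covers all ten Altland--Zirnbauer classes,
all dimensions and all fibers.

The $K$-theoretic input is the standard one. The passage from $K$-theory to
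path-components is reduced to a single observation: any two such Hamiltonians
contain mutually orthogonal copies of a fixed on-site Hamiltonian. Rotating one
copy into the other turns a stabilized homotopy into a homotopy on the original
Hilbert space, by an explicit formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological insulator is a gapped system of electrons which cannot be deformed
into an atomic one without closing the gap or breaking a symmetry. For free
fermions the possible phases are listed in Kitaev's periodic table \cite{Kit09}.
It assigns one of the groups $0,\ZZ,\ZZ_2$ to each space dimension and each of
the ten Altland--Zirnbauer classes \cite{AZ97}. The entries are $K$-theory
groups, so a priori they describe Hamiltonians only up to the addition of
trivial bands.

Chung and Shapiro \cite{CS26} removed this qualification. They found two
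real-space conditions, spherical locality and bulk non-triviality, under which
the table counts the path-connected components of a space of Hamiltonians on a
fixed Hilbert space. Our purpose is to give a short proof of their theorem. We
quote two standard facts about $K$-groups (Theorems~\ref{thm:paschke}
and~\ref{thm:daele}), both of which are also quoted in \cite{CS26}. Everything
else, including the whole passage from $K$-theory to path-components, is proved
here.

\subsection{Existing literature.}

Three lines of earlier work bear on the proof.

The first is the stable classification, developed for instance in
\cite{FM13,Thi16,PSB16}. We use the formulation of Kellendonk \cite{Kel17}, in
which a flattened Hamiltonian is a cycle for van Daele's $K$-theory
\cite{VD88a,VD88b}. For spherically-local operators the resulting groups are
given by Paschke duality \cite{Pas81,HR00,Roe04}.

The second is the non-stable classification of Chung and Shapiro, first in one
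dimension \cite{CS23}, then for the complex classes in two dimensions
\cite{CS25}, and finally in general \cite{CS26}. Their method is to deform an
operator until it is trivial on a suitable infinite set of lattice sites, and
then to compress a stabilized homotopy into the room so gained. The real classes
need adaptations of this method, which \cite{CS26} writes out for class DIII. We
know of no other proof of the full theorem.

The third is the non-stable $K$-theory of properly infinite $C^*$-algebras.
Storing matrices inside an infinite corner goes back to Cuntz \cite{Cun81}.
Blanchard, Rohde and R{\o}rdam \cite[Propositions 2.5 and 5.1]{BRR08} showed that
the issue is whether suitable infinite subprojections are homotopic. For complex
dual algebras, Paschke \cite{Pas81} proved that $K_1$ detects the components of
the unitary group; see \cite[Appendix C]{CS25}. Finally,
Proposition~\ref{prop:summands} below is an elementary relative, with
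symmetries, of Voiculescu's absorption theorem \cite{Voi76}. We borrow ideas from
these works, but use none of these non-stable results.

From \cite{CS25,CS26} we keep the idea of compression. The saving comes from not
asking the trivial summand to sit on lattice sites. We build it from eigenvectors
of the flattened Hamiltonian itself, so that no perturbation is needed and no
symmetry has to be restored. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.19\textwidth}p{0.41\textwidth}p{0.29\textwidth}}
\hline
Step & In \cite{CS26} & Here\\
\hline
Finding a trivial summand & Decoupling of cones and annuli,
inclusion--exclusion, pinning through invertibles & One spectral subspace
(Lemma~\ref{lem:site})\\
Compression & Splitting and matching of spherically-proper sets & Formula
\eqref{eq:U}\\
Projections & Deduced from unitaries and Voiculescu's theorem & No separate
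argument\\
Real classes & Class by class; symmetrization and rank-one corrections in DIII &
No separate argument\\
\hline
\end{tabular}
\caption{The passage from $K$-theory to path-components.}
\label{tab:compare}
\end{table}

We turn to the precise statement. Let $d,N\geq1$ and
$\calH_{d,N}:=\ell^2(\ZZ^d)\otimes\CC^N$. For $x\in\ZZ^d\setminus\{0\}$ put
$\hat x:=x/\norm{x}$, and put $\hat0:=(1,0,\dots,0)$. For a bounded function $f$
on $\bS^{d-1}$, let $f(\hX)$ be multiplication by $f(\hat x)$. The coordinate
functions give operators $\hX_1,\dots,\hX_d$, and a set $I\subseteq\bS^{d-1}$
gives the projection $\Lambda_I:=\chi_I(\hX)$. (In \cite{CS26} the origin is left
out of $\Lambda_I$. This finite-rank change affects nothing.) A \emph{ray} is a
non-empty level set of $x\mapsto\hat x$. Every ray is infinite, and the
directions of the rays are dense. Hence, for continuous $f$, the operator
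$f(\hX)$ is compact only if $f=0$.

\begin{defn}[spherical locality]
A bounded operator $A$ is \emph{spherically-local}, or \emph{local} for short,
iff $\Lambda_IA\Lambda_J$ is compact whenever $I,J\subseteq\bS^{d-1}$ are closed
and disjoint.
\end{defn}

\begin{defn}[bulk non-triviality]
A local projection $P$ is \emph{bulk-non-trivial} iff neither
$\Lambda_IP\Lambda_I$ nor $\Lambda_IP^\perp\Lambda_I$ is compact, for every
non-empty open $I\subseteq\bS^{d-1}$.
\end{defn}

A \emph{gapped Hamiltonian} is a bounded invertible operator $H=H^*$. If $H$ is
local, so is its Fermi projection $\chi_{(-\infty,0)}(H)$ (see
Section~\ref{sec:locality}), and $H$ is called bulk-non-trivial iff that
projection is.

A symmetry class $\Sigma$ is specified by the operators in its row of
Table~\ref{tab:kitaev}. There $\Theta$ and $\Xi$ are anti-unitary and $\Pi$ is a
self-adjoint unitary. In the rows containing both $\Theta$ and $\Pi$, the third
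symmetry $\Xi=\Theta\Pi$ is redundant and is omitted. We say that $H$
\emph{respects} $\Sigma$ iff it commutes with $\Theta$ and anti-commutes with
$\Xi$ and $\Pi$, whichever are present.

We assume that the symmetries commute with every $\hX_j$, and that both
eigenspaces of $\Pi$, if it is present, are infinite-dimensional over every ray.
This holds for symmetries acting on $\CC^N$ alone, except for $\Pi=\pm1$, which
admits no gapped Hamiltonian. It also holds for the more general symmetries of
\cite[Section~5]{CS26}. Put $\FF:=\CC$ for the classes A and AIII and $\FF:=\RR$
for the others, and let $n$ be the label of $\Sigma$ in Table~\ref{tab:kitaev}.

\begin{thm}[{Chung--Shapiro \cite[Theorem 1.3]{CS26}}]\label{thm:main}
Let $\calI^\Sigma_{d,N}$ be the space of gapped, spherically-local,
bulk-non-trivial Hamiltonians on $\calH_{d,N}$ which respect $\Sigma$, with the
operator norm topology. For every $\Sigma$, $d$ and $N$, the $K$-theory class of
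$\sgn H$ defines a bijection
\[
\pi_0(\calI^\Sigma_{d,N})\cong K_{n-d}(\FF).
\]
The right-hand side is the entry of the Kitaev table in row $\Sigma$ and
column $d$.
\end{thm}

In outline, the proof runs as follows. Two flattened Hamiltonians $S_0,S_1$ have
the same $K$-class iff they become homotopic after adding copies of an on-site
Hamiltonian $E$. Bulk non-triviality provides infinitely many eigenvectors of
$S_0$ and of $S_1$, of either sign, concentrated near any prescribed direction.
Choosing them one site at a time, we embed $E$ into $S_0$ and into $S_1$ with
orthogonal ranges. The two embeddings are then joined by a rotation. Since rays
are infinite, one copy of $E$ can hold any finite number of copies, so the
stabilized homotopy can be stored inside the rotating copy.

Sections~\ref{sec:locality} and~\ref{sec:bulk} restate the two hypotheses in
terms of the operators $f(\hX)$. Section~\ref{sec:symmetry} puts the symmetries
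in a standard form and identifies the $K$-group. Section~\ref{sec:classification}
proves Theorem~\ref{thm:main}. Appendix~\ref{sec:clifford} lists the Clifford
algebra of each class.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|l|cccccccc}
$\Sigma$ & $n$ & Symmetries & $d=1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
A & $0$ & none & $0$&$\ZZ$&$0$&$\ZZ$&$0$&$\ZZ$&$0$&$\ZZ$\\
AIII & $1$ & $\Pi$ & $\ZZ$&$0$&$\ZZ$&$0$&$\ZZ$&$0$&$\ZZ$&$0$\\
\hline
AI & $0$ & $\Theta^2=1$ & $0$&$0$&$0$&$\ZZ$&$0$&$\ZZ_2$&$\ZZ_2$&$\ZZ$\\
BDI & $1$ & $\Theta^2=1$, $\Theta\Pi=\Pi\Theta$
 & $\ZZ$&$0$&$0$&$0$&$\ZZ$&$0$&$\ZZ_2$&$\ZZ_2$\\
D & $2$ & $\Xi^2=1$ & $\ZZ_2$&$\ZZ$&$0$&$0$&$0$&$\ZZ$&$0$&$\ZZ_2$\\
DIII & $3$ & $\Theta^2=-1$, $\Theta\Pi=-\Pi\Theta$
 & $\ZZ_2$&$\ZZ_2$&$\ZZ$&$0$&$0$&$0$&$\ZZ$&$0$\\
AII & $4$ & $\Theta^2=-1$ & $0$&$\ZZ_2$&$\ZZ_2$&$\ZZ$&$0$&$0$&$0$&$\ZZ$\\
CII & $5$ & $\Theta^2=-1$, $\Theta\Pi=\Pi\Theta$
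 & $\ZZ$&$0$&$\ZZ_2$&$\ZZ_2$&$\ZZ$&$0$&$0$&$0$\\
C & $6$ & $\Xi^2=-1$ & $0$&$\ZZ$&$0$&$\ZZ_2$&$\ZZ_2$&$\ZZ$&$0$&$0$\\
CI & $7$ & $\Theta^2=1$, $\Theta\Pi=-\Pi\Theta$
 & $0$&$0$&$\ZZ$&$0$&$\ZZ_2$&$\ZZ_2$&$\ZZ$&$0$
\end{tabular}
\caption{The Kitaev table, periodic in $d$ with period $8$. The entries are
$K_{n-d}(\FF)$, where $K_j(\CC)=\ZZ,0$ for $j\equiv0,1$ modulo $2$, and
$K_j(\RR)=\ZZ,\ZZ_2,\ZZ_2,0,\ZZ,0,0,0$ for $j\equiv0,\dots,7$ modulo $8$.}
\label{tab:kitaev}
\end{table}

\section{Locality}\label{sec:locality}

The following equivalence is a form of Kasparov's lemma
\cite[Section 5.4]{HR00}, and also appears in \cite{CS26}.

\begin{lem}[locality through commutators]\label{lem:local}
An operator $A$ is local iff $[\hX_j,A]$ is compact for all $j$. In that case
$[f(\hX),A]$ is compact for all $f\in C(\bS^{d-1})$.
\end{lem}

\begin{proof}
If all $[\hX_j,A]$ are compact, then so is $[f(\hX),A]$ for continuous $f$, by
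polynomial approximation. Given disjoint closed sets $I,J$, take $f=1$ on $I$ and
$f=0$ on $J$. Then $\Lambda_IA\Lambda_J=\Lambda_I[f(\hX),A]\Lambda_J$ is compact.

Conversely, let $A$ be local, and fix $j$ and $\ve>0$. Put
$Q_k:=\chi_{[k\ve,(k+1)\ve)}(\hX_j)$ for $k\in\ZZ$, and $Y:=\sum_kk\ve Q_k$. Only
finitely many $Q_k$ are non-zero, $\norm{\hX_j-Y}\leq\ve$, and
\[
[Y,A]=\ve\sum_{k,l}(k-l)\,Q_kAQ_l .
\]
The terms with $|k-l|\geq2$ are compact by locality. The terms with $k-l=1$ add
up to an operator of norm at most $\ve\norm{A}$, and so do those with $k-l=-1$.
Thus $[\hX_j,A]$ lies within $4\ve\norm{A}$ of a compact operator, for every
$\ve$.
\end{proof}

In particular the local operators form a $C^*$-algebra. We also call an operator
$A$ between spaces with different fibers local iff all $\hX_jA-A\hX_j$ are
compact. Let $\calL_d^\FF$ be the algebra of local operators on
$\ell^2(\ZZ^d;\FF)$. Its $K$-theory is the first of our two quoted facts. Here
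and below, $K$ means real $K$-theory when $\FF=\RR$.

\begin{thm}[Paschke duality {\cite{Pas81}, \cite[Chapters 5 and 8]{HR00}}; real
case \cite{Roe04}]\label{thm:paschke}
Let $\rho$ be a unital representation of $C(\bS^{d-1};\FF)$ on a separable
Hilbert space over $\FF$, such that $\rho(f)$ is compact only for $f=0$. Let
$\mathcal D_\rho$ be the algebra of operators commuting with every $\rho(f)$
modulo compacts. Then, for all $j$,
\[
K_j(\mathcal D_\rho)\cong\widetilde K_{j-1}(\bS^{d-1})\cong K_{j-d}(\FF).
\]
The middle group is reduced $K$-homology, and the second isomorphism is
suspension.
\end{thm}

By Lemma~\ref{lem:local}, the choice $\rho(f)=f(\hX)$ gives
\begin{equation}\label{eq:KL}
K_j(\calL_d^\FF)\cong K_{j-d}(\FF).
\end{equation}

\section{Bulk non-triviality}\label{sec:bulk}

We need two properties of bulk non-triviality. Both are known from
\cite{CS25,CS26}, and we include short proofs.

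\begin{lem}\label{lem:bulk}
Let $P$ be a local projection.
\begin{enumerate}
\item[(a)] $P$ is bulk-non-trivial iff neither $Pf(\hX)$ nor $P^\perp f(\hX)$ is
compact, for every non-zero $f\in C(\bS^{d-1})$.
\item[(b)] Bulk non-triviality is preserved along norm-continuous paths of local
projections.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The operator $\Lambda_IP\Lambda_I=(P\Lambda_I)^*P\Lambda_I$ is compact iff
$P\Lambda_I$ is. If $P\Lambda_I$ is compact, so is $Pf(\hX)=P\Lambda_If(\hX)$ for
every $f$ vanishing outside $I$. If $Pf(\hX)$ is compact and $f\neq0$, take
$I:=\{|f|>\frac12\norm{f}_\infty\}$. Then
$P\Lambda_I=Pf(\hX)\,(\chi_I/f)(\hX)$ is compact. The same applies to $P^\perp$.

(b) Let $Q$ be a local projection with $\norm{Q-P}<1$, and suppose that $Pf(\hX)$
is compact. Put $T:=Qf(\hX)$. Modulo compacts we have $PT=Pf(\hX)Q=0$, and hence
$T=(Q-P)T$. Taking essential norms shows that $T$ is compact. The same applies to
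the complements, and with $P$ and $Q$ exchanged. By (a), bulk non-triviality is
locally constant.
\end{proof}

\section{The symmetry classes}\label{sec:symmetry}

Fix $\Sigma$ from now on.

\begin{defn}[$\Sigma$-spaces]
A \emph{$\Sigma$-space} is a complex Hilbert space equipped with symmetries as in
row $\Sigma$ of Table~\ref{tab:kitaev}. A bounded complex-linear map $A$ between
$\Sigma$-spaces is \emph{even} iff it intertwines all the symmetries. It is
\emph{odd} iff $A\Theta=\Theta A$, $A\Xi=-\Xi A$ and $A\Pi=-\Pi A$, for whichever
are present.
\end{defn}

Adjoints preserve parity, and parities add under composition. A Hamiltonian
respects $\Sigma$ iff it is odd. In the classes A, AI and AII the two parities
coincide, which does no harm.

\begin{lem}[uniqueness]\label{lem:unique}
Let $\calV,\calV'$ be separable infinite-dimensional $\Sigma$-spaces.
\begin{enumerate}
\item[(a)] Suppose that $\Pi$, if present, has two infinite-dimensional
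eigenspaces in each of $\calV,\calV'$. Then there is an even unitary
$\calV\to\calV'$.
\item[(b)] Let $S,S'$ be odd self-adjoint unitaries on $\calV,\calV'$, each with
two infinite-dimensional eigenspaces. Then there is an even unitary
$U:\calV\to\calV'$ with $US=S'U$.
\end{enumerate}
\end{lem}

\begin{proof}
View $\calV\oplus\calV'$ as a real Hilbert space. Let $\calR$ be the real algebra
generated by $i$, the symmetries, and in case (b) the operator $S\oplus S'$,
again written $S$. These generators are orthogonal, square to $\pm1$, and commute
or anti-commute in pairs. Their signed monomials therefore form a finite group
which spans $\calR$, so $\calR$ is a finite-dimensional real $C^*$-algebra.
Averaging over conjugation by this group shows that the center of $\calR$ is
spanned by the central monomials.

There is at most one anti-unitary generator, and a central monomial omits it
because it must commute with $i$. If $\Pi$ and $S$ are both generators, a central
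monomial omits them too, because they anti-commute. So, up to sign, the central
monomials are among $1,i,Q,iQ$, where $Q=\Pi$ (if present) in case (a) and $Q=S$
in case (b). Of these, $i$ and $iQ$ are skew-adjoint. Hence $\calR$ is either
simple or the sum of two simple ideals with units $\frac12(1\pm Q)$.

A simple finite-dimensional real $C^*$-algebra has exactly one irreducible
representation, up to orthogonal equivalence. By hypothesis, then, every
irreducible representation of $\calR$ has countably infinite multiplicity in both
$\calV$ and $\calV'$. So the two representations are orthogonally equivalent. The
equivalence commutes with $i$, and is the required unitary.
\end{proof}

\subsection{The standard model}

Let $\Cl_{p,q}$ be the graded $C^*$-algebra over $\FF$ generated by $p$
self-adjoint and $q$ skew-adjoint odd unitaries which anti-commute in pairs.
Appendix~\ref{sec:clifford} exhibits a finite-dimensional $\Sigma$-space $W_0$
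whose even and odd operators are the two homogeneous parts of $\Cl_{p,q}$, where
\begin{equation}\label{eq:pq}
p+q\geq1,\qquad 1-p+q\equiv n\pmod 8 .
\end{equation}
Let $\gamma$ be one of the generators, let $\sigma_x,\sigma_y,\sigma_z$ be the
Pauli matrices, and put
\[
W:=\RR^2\otimes_\RR(W_0\oplus W_0),\qquad
e:=\sigma_z\otimes\begin{bmatrix}0&\gamma^*\\ \gamma&0\end{bmatrix}.
\]
Then $e$ is an odd self-adjoint unitary on the $\Sigma$-space $W$, and it has
both eigenvalues $\pm1$. Replacing $\sigma_z$ by
$\sigma_z\cos t+\sigma_x\sin t$, for $0\leq t\leq\pi$, joins $e$ to $-e$ through
odd self-adjoint unitaries. The standard model is
\[
\calH:=\ell^2(\ZZ^d)\otimes W,\qquad E:=1\otimes e,
\]
with the symmetries acting on each site as they do on $W$. We write $\calH^k$ and
$E_k$ for the $k$-fold direct sums.

\begin{lem}[rearranging along rays]\label{lem:rays}
There are even unitaries, intertwining every $\hX_j$,
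\begin{enumerate}
\item[(a)] from $\calH_{d,N}$ to $\calH$;
\item[(b)] from $\calH^k$ to $\calH$, also intertwining $E_k$ with $E$, for each
$k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each space is the direct sum of its subspaces over the rays. These are the joint
eigenspaces of the $\hX_j$, so the symmetries preserve them. Apply the
corresponding part of Lemma~\ref{lem:unique} over each ray.
\end{proof}

\subsection{The \texorpdfstring{$K$}{K}-group}

Our second quoted fact is van Daele's description of $K$-theory. A summary with
the present conventions is in \cite[Sections 1 and 2.1]{BKR20}.

\begin{thm}[van Daele \cite{VD88a,VD88b}; see also \cite{Roe04}]\label{thm:daele}
Let $\calB$ be a unital, trivially graded $C^*$-algebra over $\FF$, and let
$\calA:=\calB\otimes_\FF\Cl_{p,q}$. Let $\mathrm{OSU}_k$ be the space of odd
self-adjoint unitaries in $M_k(\calA)$, and suppose that $E\in\mathrm{OSU}_1$ is
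homotopic to $-E$. Then the direct limit of the sets $\pi_0(\mathrm{OSU}_k)$
along $T\mapsto T\oplus E$ is an Abelian group under $\oplus$, with neutral
element $[E]$. This group is isomorphic to $K_{1-p+q}(\calB)$.
\end{thm}

Let $\calS_k$ be the space of local odd self-adjoint unitaries on $\calH^k$, and
put
\[
\DK:=\varinjlim_k\pi_0(\calS_k),\qquad\text{along }T\mapsto T\oplus E .
\]

\begin{prop}\label{prop:K}
$\DK$ is an Abelian group under $\oplus$ with $[E]=0$, and
$\DK\cong K_{n-d}(\FF)$.
\end{prop}

\begin{proof}
Write $\calH=\ell^2(\ZZ^d;\RR)\otimes_\RR W$. The $\hX_j$ act on the first
factor, so the local operators form
$\calL_d^\RR\otimes_\RR\operatorname{End}_\CC(W)$. The symmetries act on the
second factor, so the even and the odd local operators are the two homogeneous
parts of
\[
\calL_d^\RR\otimes_\RR M_4(\Cl_{p,q})=M_4(\calL_d^\FF)\otimes_\FF\Cl_{p,q}.
\]
Hence $\calS_k=\mathrm{OSU}_k$ for $\calB=M_4(\calL_d^\FF)$.
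Theorem~\ref{thm:daele}, together with \eqref{eq:pq} and \eqref{eq:KL}, gives
$\DK\cong K_n(M_4(\calL_d^\FF))\cong K_n(\calL_d^\FF)\cong K_{n-d}(\FF)$.
\end{proof}

\section{The classification of bulk-non-trivial spherically-local
Hamiltonians}\label{sec:classification}

Let $\Snt\subseteq\calS_1$ be the subset of bulk-non-trivial elements. By
Lemma~\ref{lem:bulk}(a), an element $S\in\calS_1$ lies in $\Snt$ iff
\begin{equation}\label{eq:nt}
\text{neither of }(1\pm S)f(\hX)\text{ is compact, for every non-zero }
f\in C(\bS^{d-1}).
\end{equation}
The classification rests on one proposition. We first deduce the theorem from it,
and then prove it in Section~\ref{sec:technical}.

\begin{prop}[orthogonal trivial summands]\label{prop:summands}
For any $S_0,S_1\in\Snt$ there are even local isometries
$V_0,V_1:\calH\to\calH$ such that
\[
S_0V_0=V_0E,\qquad S_1V_1=V_1E,\qquad V_0^*V_1=0 .
\]
\end{prop}

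\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
The unitary of Lemma~\ref{lem:rays}(a) intertwines the symmetries and every
$\Lambda_I$, so we may replace $\calH_{d,N}$ by $\calH$. For an admissible
Hamiltonian $H$, the operator $\sgn H$ is a norm limit of odd real polynomials in
$H$. It is therefore local and odd, and it depends continuously on $H$. The
operators $(1-t)H+t\sgn H$, $0\leq t\leq1$, are gapped and have the same Fermi
projection as $H$. Thus the space of Hamiltonians deformation retracts onto
$\Snt$. By Proposition~\ref{prop:K}, it remains to show that
\[
\pi_0(\Snt)\longrightarrow\DK,\qquad S\longmapsto[S],
\]
is a bijection. Given $k\geq1$, we write $u:\calH\oplus\calH^k\to\calH$ for a
unitary as in Lemma~\ref{lem:rays}(b), so that $uE_{k+1}=Eu$.

\smallskip
\emph{Injectivity.} Let $S_0,S_1\in\Snt$ with $[S_0]=[S_1]$. For some $k$ there
is a path $(T_t)_{0\leq t\leq1}$ in $\calS_{k+1}$ from $S_0\oplus E_k$ to
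$S_1\oplus E_k$. Take $V_0,V_1$ from Proposition~\ref{prop:summands}. Since
$V_0^*V_1=0$, the formula
\[
V_t:=\cos\left(\tfrac{\pi t}2\right)V_0+\sin\left(\tfrac{\pi t}2\right)V_1
\]
defines a path of even local isometries. Define
$U_t:\calH\oplus\calH^k\to\calH$ by
\begin{equation}\label{eq:U}
U_t(\xi,\eta):=(1-V_tV_t^*)\,\xi+V_t\,u\,(V_t^*\xi,\eta).
\end{equation}
This map is the identity on $\ker V_t^*$, and it carries $\im V_t\oplus\calH^k$
unitarily onto $\im V_t$. So $U_t$ is a norm-continuous path of even local
unitaries.

For $a\in\{0,1\}$ we have $S_aV_a=V_aE$, and hence $V_a^*S_a=EV_a^*$. In
particular $S_a$ commutes with $V_aV_a^*$. It follows that
\[
U_a(S_a\xi,E_k\eta)=S_a(1-V_aV_a^*)\xi+V_aE\,u\,(V_a^*\xi,\eta)
=S_aU_a(\xi,\eta).
\]
Therefore $t\mapsto U_tT_tU_t^*$ is a path in $\calS_1$ from $S_0$ to $S_1$. It
stays in $\Snt$ by Lemma~\ref{lem:bulk}(b).

\smallskip
\emph{Surjectivity.} Every element of $\DK$ is $[T]$ for some $k$ and some
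$T\in\calS_k$. Put $T':=T\oplus E$ and $S:=uT'u^*\in\calS_1$. The operator
$u^*(1\pm S)f(\hX)u=(1\pm T')f(\hX)$ has the direct summand
$f(\hX)\otimes(1\pm e)$, which is not compact for $f\neq0$. So $S\in\Snt$ by
\eqref{eq:nt}. Conjugation by the even local unitaries
\[
\begin{bmatrix}\cos t&-u^*\sin t\\ u\sin t&\cos t\end{bmatrix}
\quad\text{on }\calH^{k+1}\oplus\calH,\qquad 0\leq t\leq\tfrac\pi2,
\]
joins $T'\oplus E$ to $E_{k+1}\oplus S$ in $\calS_{k+2}$. Since $[E]=0$, we get
$[S]=[T]$.
\end{proof}

\begin{rem}[index formulae]
Because the bijection is the $K$-class, any index which identifies
$K_n(\calL_d^\FF)$ with the entry of the table is a complete invariant. In the
classes A and AIII this applies to the Fredholm index against the Dirac phase or
Dirac projection \cite{PSB16}. Indeed, these generate the reduced $K$-theory of
$\bS^{d-1}$, and the pairing with a generator is an isomorphism by the universal
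coefficient theorem \cite[Theorem 7.6.1]{HR00}. This index vanishes on $E$ and is
unchanged by the unitary of Lemma~\ref{lem:rays}(a), since both intertwine the
$\hX_j$.
\end{rem}

\subsection{Technical lemma}\label{sec:technical}

We first embed a single site of the standard model.

\begin{lem}[embedding one site]\label{lem:site}
Let $S\in\Snt$, $\omega\in\bS^{d-1}$ and $\ve>0$, and let $Z\subset\calH$ be a
finite-dimensional subspace. There is an even isometry $v:W\to\calH$ with
\[
Sv=ve,\qquad \im v\perp Z,\qquad
\norm{(\hX_j-\omega_j)v}\leq\ve\quad(j=1,\dots,d).
\]
\end{lem}

\begin{proof}
Put
\[
D:=\sum_{j=1}^d(\hX_j-\omega_j)^2,\qquad D':=\tfrac12(D+SDS),\qquad
\calV:=\im\chi_{[0,\ve^2/2]}(D').
\]
The operator $D'$ is even and commutes with $S$, so $\calV$ is invariant under
the symmetries and under $S$. Since $0\leq D\leq2D'$, every unit vector
$\psi\in\calV$ satisfies
\begin{equation}\label{eq:conc}
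\norm{(\hX_j-\omega_j)\psi}^2\leq\langle\psi,D\psi\rangle
\leq2\langle\psi,D'\psi\rangle\leq\ve^2 .
\end{equation}

We claim that both eigenspaces of $S$ in $\calV$ are infinite-dimensional. Choose
a continuous function $h$ with $h(0)=1$ which vanishes on $[\ve^2/2,\infty)$.
Then $h(D)=f(\hX)$ for a continuous $f$ with $f(\omega)=1$. By locality,
$D'-D=\frac12S[D,S]$ is compact, and hence so is $h(D')-h(D)$. By \eqref{eq:nt},
neither of $(1\pm S)h(D')$ is compact. Their ranges lie in
$\calV\cap\ker(S\mp1)$, which proves the claim.

The symmetries and $S$ generate a finite group. So we may enlarge $Z$ to a
finite-dimensional subspace invariant under all of them. Then $\calV\cap Z^\perp$
is an $S$-invariant $\Sigma$-space in which both eigenspaces of $S$ are still
infinite-dimensional. By Lemma~\ref{lem:unique}(b), there is an even unitary from
$W\oplus W\oplus\cdots$ onto $\calV\cap Z^\perp$ which intertwines
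$e\oplus e\oplus\cdots$ with $S$. Let $v$ be its restriction to the first
summand. The norm bound follows from \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summands}]
Enumerate the pairs $(a,x)\in\{0,1\}\times\ZZ^d$. For the $m$-th pair, apply
Lemma~\ref{lem:site} with $S=S_a$, $\omega=\hat x$ and $\ve=2^{-m}$, taking for
$Z$ the sum of the ranges of the isometries chosen before. This gives even
isometries $v_{a,x}:W\to\calH$ with mutually orthogonal ranges and
$S_av_{a,x}=v_{a,x}e$. Let $\pi_x:\calH\to W$ be evaluation at the site $x$, and
define the strongly convergent sums
\[
V_a:=\sum_{x\in\ZZ^d}v_{a,x}\pi_x\qquad(a=0,1).
\]
These are even isometries with $S_aV_a=V_aE$ and $V_0^*V_1=0$. Finally,
\[
[\hX_j,V_a]=\sum_{x\in\ZZ^d}(\hX_j-\hat x_j)\,v_{a,x}\pi_x
\]
is a series of finite-rank operators whose norms add up to at most
$\sum_m2^{-m}$. It is therefore compact, and $V_a$ is local by
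Lemma~\ref{lem:local}.
\end{proof}

\appendix
\section{The Clifford algebra of each class}\label{sec:clifford}

We record the well-known correspondence between symmetry classes and Clifford
algebras \cite{Kit09,Kel17} in the form used in \eqref{eq:pq}. Let $\calC$ be
entrywise complex conjugation, and put $\calJ:=i\sigma_y\calC$. The matrices
commuting with $\calJ$ form the quaternions
$\HH=\spn_\RR(1,i\sigma_x,i\sigma_y,i\sigma_z)$. In the table below, $\spn$ is
taken over $\FF$, and $\nu$ runs through $x,y,z$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l|l|c}
$\Sigma$ & $W_0$ & Symmetries & Even operators & Odd generators & $(p,q)$\\
\hline
A & $\CC$ & none & $\CC$ & $1$ & $(1,0)$\\
AIII & $\CC^2$ & $\Pi=\sigma_z$ & $\spn(1,\sigma_z)$
 & $\sigma_x,\ i\sigma_y$ & $(1,1)$\\
\hline
AI & $\CC$ & $\Theta=\calC$ & $\RR$ & $1$ & $(1,0)$\\
BDI & $\CC^2$ & $\Theta=\calC$, $\Pi=\sigma_z$ & $\spn(1,\sigma_z)$
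 & $\sigma_x,\ i\sigma_y$ & $(1,1)$\\
D & $\CC$ & $\Xi=\calC$ & $\RR$ & $i$ & $(0,1)$\\
DIII & $\CC^2$ & $\Theta=\calJ$, $\Pi=\sigma_z$ & $\spn(1,i\sigma_z)$
 & $i\sigma_x,\ i\sigma_y$ & $(0,2)$\\
AII & $\CC^2$ & $\Theta=\calJ$ & $\HH$ & $i\sigma_\nu$ & $(0,3)$\\
CII & $\RR^2\otimes_\RR\CC^2$ & $\Theta=1\otimes\calJ$, $\Pi=\sigma_z\otimes1$
 & $\spn(1,\sigma_z)\otimes\HH$
 & $\sigma_x\otimes i\sigma_\nu,\ i\sigma_y\otimes1$ & $(0,4)$\\
C & $\CC^2$ & $\Xi=\calJ$ & $\HH$ & $\sigma_\nu$ & $(3,0)$\\
CI & $\CC^2$ & $\Theta=\sigma_x\calC$, $\Pi=\sigma_z$ & $\spn(1,i\sigma_z)$
 & $\sigma_x,\ \sigma_y$ & $(2,0)$
\end{tabular}
\end{center}

In each row the listed generators are anti-commuting odd unitaries, of which $p$
are self-adjoint and $q$ are skew-adjoint. Their products of even length span the
even operators, which have dimension $2^{p+q-1}$ over $\FF$. So the even part of
$\Cl_{p,q}$ maps bijectively onto the even operators. Multiplying by one
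generator gives the same statement for the odd part. In the classes A, AI and
AII, where the two parities coincide, this means that $\Cl_{p,q}$ is the external
direct sum of an even and an odd copy of the same space of operators. Finally,
$1-p+q\equiv n\pmod 8$ in every row, and $\Pi$, when present, has both
eigenvalues on $W_0$, as Lemma~\ref{lem:rays}(a) requires.

\end{document}
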